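\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}[1]{\boldsymbol{\mathbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\XI}{\mathbb{XI}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\tv}{\widetilde{v}}
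\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\PD}{\mathit{PD}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spin}{Spin}

\title{The involutive dual knot surgery formula via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the involutive dual knot surgery formula of Hendricks,
Hom, Stoffregen and Zemke. We deduce it from the non-involutive formula by an
algebraic uniqueness theorem. The proof also shows that the involutive complex of
the dual knot depends only on the surgery coefficient and the non-involutive
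complex of the original knot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSKnots} and to Rasmussen
\cite{Ras}, assigns to a knot $K$ in a rational homology sphere $Y$ a bigraded
complex $\cCFK(Y,K)$ over $\bF[\scU,\scV]$. For $K\subset S^3$, a mapping cone
built from this complex computes the Heegaard Floer homology of the surgery
$S^3_n(K)$ \cite{OSInteger}. Following work of Eftekhary \cite{Eft}, Hedden and
Levine \cite{HL} refined the cone so that it computes the knot Floer complex of
the \emph{dual knot} $\mu\subset S^3_n(K)$, the image of a meridian of $K$. Zemke
\cite{ZemGeneral} later obtained this refinement as a case of a general surgery
formula for links.

Hendricks and Manolescu \cite{HM} used the conjugation symmetry of Heegaard
diagrams to define a homotopy automorphism $\iota_K$ of $\cCFK(Y,K)$. Hendricks,
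Hom, Stoffregen and Zemke wrote down a corresponding map on the dual knot mapping
cone. They denote the resulting pair by $\XI_n^\mu(K)$; we recall it in
Definition~\ref{def:XI}. The purpose of this paper is to give a new proof of their
main theorem.

\begin{thm}[{\cite[Theorem 1.1]{Dual}}]\label{thm:main}
Let $K\subset S^3$ be a knot and let $n\neq 0$. Up to homotopy equivalence,
$\XI_n^\mu(K)$ depends only on $(\cCFK(S^3,K),\iota_K)$ and $n$, and it can be
computed from these data. There is a homotopy equivalence of $\iota_K$-complexes
\[
\XI_n^\mu(K)\simeq \big(\cCFK(S^3_n(K),\mu),\iota_\mu\big).
\]
\end{thm}

The proof in \cite{Dual} repeats, for the link $K\cup\mu$, the proof of the
involutive mapping cone formula of \cite{Triangles}. That argument makes the
surgery exact triangle compatible with conjugation by means of hypercubes of
doubled Heegaard diagrams. Two rounds of homological perturbation then produce the
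final model. We know of no other proof; the naturality theorem of \cite{HMSZ}, for
instance, treats diffeomorphisms but not conjugation.

The hard part of that argument is to identify the component of $\iota_\mu$ which
runs from $\bA$ to $\bB$ in the mapping cone $\bX=\Cone(\bA\to\bB)$. We show that
there is no need to identify it. The summands $\cA_t$ of $\bA$ are indexed by
half-integers, so conjugation, which sends $t$ to $-t$, permutes them freely. From
this we deduce that $\bX$ carries only one homotopy involution covering such a
reflection of $\bA$, up to conjugacy (Theorem~\ref{thm:rigid}). It then remains to
observe that $\iota_\mu$ and the map of \cite{Dual} are both involutions of this
kind. No involutive exact triangle, involutive connected sum formula or
homological perturbation is used.

Besides the standard properties of link Floer homology, we quote three results:
the formula for the square of the knot involution, the conjugation invariance of
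link cobordism maps, and the non-involutive surgery formula. We take the last in
the form proved in \cite{ZemGeneral}, and we use the fact that the equivalence
constructed there maps to $\bA$ by a count of triangles.

Several ideas below are borrowed. Regarding $K\cup\mu$ as a connected sum with a
Hopf link was proposed in \cite[Section 1.2]{HL} and carried out in \cite{Dual}.
Replacing the Hopf link complex by its homology is the simplest case of the
formality of L-space links used in \cite{BLZ,CZZ}. Producing homotopies on $\bB$
by a parity argument is a technique of \cite{Triangles,Dual}, and
Lemma~\ref{lem:equivariant} is modeled on the treatment of large surgeries in
\cite{HM} and of concordances in \cite{ZemSums}.

\subsection{Independence of the knot involution}

The uniqueness theorem makes no reference to $\iota_K$, and so it gives a stronger
statement.

\begin{thm}\label{thm:independent}
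Let $K\subset S^3$ be a knot and let $n\neq 0$. The homotopy type of the pair
$(\cCFK(S^3_n(K),\mu),\iota_\mu)$ depends only on the complex $\cCFK(S^3,K)$ and on
$n$. It has a model whose involution squares to the identity on the nose.
\end{thm}

The model is obtained by doubling half of the mapping cone; see
Section~\ref{sec:proofs}. The closest earlier statement we know is
\cite[Theorem 1.6(2)]{Triangles}, where the local class of $S^3_{2n}(K)$ in the
$\Spin^c$ structure $[n]$ is described by a similar double.

\subsection{Organization}

Section~\ref{sec:background} fixes conventions and collects background. In
Section~\ref{sec:cone} we describe the mapping cone and recall the non-involutive
formula. Section~\ref{sec:rigid} contains the uniqueness theorem. In
Section~\ref{sec:involution} we apply it to prove Theorems~\ref{thm:main}
and~\ref{thm:independent}, and in Section~\ref{sec:example} we work out an example.

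\section{Background}\label{sec:background}

\subsection{Conventions}

Let $\bF=\Z/2$. We use the ring $R_1=\bF[\scU_1,\scV_1]$ for $K$ and the ring
$R=\bF[\scU_2,\scV_2]$ for $\mu$. Complexes carry a bigrading $\gr=(\gr_w,\gr_z)$,
in which $\scU_i$, $\scV_i$ and $\d$ have degrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$.
We put $A=\frac12(\gr_w-\gr_z)$. Note that a nonzero homogeneous element of $R$ is
a monomial.

A map is \emph{skew} if it exchanges each $\scU_i$ with $\scV_i$, and $\gr_w$ with
$\gr_z$. Unless we say otherwise, chain maps are linear and preserve the bigrading.
Homotopies raise degree by $(1,1)$, and homotopies between skew maps are skew. Two
complexes with skew endomorphisms $\iota$ and $\iota'$ are \emph{homotopy
equivalent} if there is a homotopy equivalence $f$ between them with
$f\iota\simeq\iota'f$.

If $D\colon\bA\to\bB$ is a chain map of degree $(-1,-1)$, we write
$j\colon\bB\to\Cone(D)$ for the inclusion and $p\colon\Cone(D)\to\bA$ for the
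projection. We use two standard facts.
\begin{itemize}
\item[(C1)] If $f\colon\bA\to\bA'$ and $g\colon\bB\to\bB'$ are homotopy
equivalences and $D'f\simeq gD$, then there is a homotopy equivalence
$\phi\colon\Cone(D)\to\Cone(D')$ with $p\phi=fp$.
\item[(C2)] If $f$ is a linear or skew chain map into $\Cone(D)$ and $pf\simeq0$,
then $f\simeq jg$ for a chain map $g$ into $\bB$ of the same kind.
\end{itemize}

\subsection{The conjugation symmetry}

Let $L$ be an oriented link with two basepoints on each component. Conjugating a
Heegaard diagram gives a skew isomorphism $\eta$ from $\cCFL(Y,L)$ to the complex
of the same link with the $w$ and $z$ basepoints exchanged. Composing $\eta$ with
the map induced by a half twist along each component gives a skew homotopy
automorphism $\iota_L$ \cite{HM,ZemSums}. It negates the Alexander grading of each
component. We always sum over all $\Spin^c$ structures on $Y$.

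For a free complex over $\bF[\scU,\scV]$, let $\Phi$ and $\Psi$ be the derivatives
of the matrix of $\d$ with respect to $\scU$ and $\scV$. They commute up to homotopy
with every chain map $f$, as one sees by differentiating $\d f=f\d$. For any knot
$K\subset Y$, the map $\iota_K^2$ is induced by a full twist along $K$, so that by
\cite{Sarkar,ZemQuasi}
\begin{equation}\label{eq:sarkar}
\iota_K^2\simeq\id+\Phi\Psi.
\end{equation}

Let $(W,\cF)$ be a decorated link cobordism with underlying surface $S$, and let
$\overline\cF$ be obtained by exchanging the $w$ and $z$ regions. The cobordism maps
of \cite{ZemTQFT} are diffeomorphism invariant, and by \cite[Theorem 1.3]{ZemSums}
they satisfy
\begin{equation}\label{eq:conj}
\eta\circ F_{W,\cF,\frs}\simeq F_{W,\overline\cF,\overline\frs+\PD[S]}\circ\eta.
\end{equation}
This is stated in \cite{ZemSums} with one pair of variables for the whole surface.
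We keep a separate pair for each component of $S$, which does not affect the proof.
We need it only for the birth of an unknot, where it is immediate from the
definition, and for a 2-handle, where it is the argument of
\cite[Theorem 3.6]{OSTriangles}.

\subsection{The Hopf link}

From now on, $C$ is any finitely generated free $R_1$-complex homotopy equivalent
to $\cCFK(S^3,K)$. Since $K$ lies in $S^3$,
\begin{equation}\label{eq:S3}
\scV_1^{-1}C\simeq\scV_1^{-1}R_1\qquad\text{and}\qquad
\scU_1^{-1}C\simeq\scU_1^{-1}R_1.
\end{equation}
Let $L=K\cup\mu\subset S^3$, oriented so that the linking number is $1$. The
connected sum formula \cite{OSLinks} identifies $\cCFL(S^3,L)$ with $C\otimes\cH$,
up to homotopy equivalence. Here tensor products are over $R_1$, and the Hopf link
complex $\cH$ is free over $\bF[\scU_1,\scV_1,\scU_2,\scV_2]$ on
$\ve a,\ve b,\ve c,\ve d$, with
\[
\d\ve a=\scU_2\ve b+\scV_1\ve c,\qquad \d\ve d=\scU_1\ve b+\scV_2\ve c.
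\]
We normalize the bigrading by $\gr(\ve b)=(0,-2)$ and $\gr(\ve c)=(-2,0)$. The
Alexander grading $A_1$ of the component $K$ equals $A$ on $C$, equals $\frac12$ on
$\ve a,\ve b$, and equals $-\frac12$ on $\ve c,\ve d$. The action of $R$ preserves
$A_1$.

The matrix of $\d\colon\langle\ve a,\ve d\rangle\to\langle\ve b,\ve c\rangle$ has
nonzero determinant. Hence the homology $M$ of $\cH$ is generated by $\ve b$ and
$\ve c$, with relations
\begin{equation}\label{eq:M}
\scV_1\ve c=\scU_2\ve b,\qquad \scU_1\ve b=\scV_2\ve c,
\end{equation}
and the quotient map $\cH\to M$ has contractible kernel. Exchanging $\ve b$ and
$\ve c$ defines a skew involution $\iota_M$ of $M$.

By \eqref{eq:M}, the part of $M$ with $A_1=r\in\Z+\frac12$ is generated over $R$ by
\[
m_r=\scV_1^{\,r-1/2}\,\ve b\quad(r>0),\qquad\quad
m_r=\scU_1^{-r-1/2}\,\ve c\quad(r<0).
\]
No monomial annihilates $m_r$, as one sees by setting $\ve b$, $\ve c$ and all four
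variables equal to $1$. So the $m_r$ are an $R$-basis of $M$. It follows that
$\scV_1^{-1}M$ and $\scU_1^{-1}M$ have $R$-bases $\scV_1^{\,r-1/2}\ve b$ and
$\scU_1^{-r-1/2}\ve c$, with $r$ ranging over all of $\Z+\frac12$. In either
localization, $m_r$ is a basis element times a monomial of $R$.

\section{The dual knot mapping cone}\label{sec:cone}

\subsection{The expanded and small models}

For $t\in\Z+\frac12$, let $\cA_t$, $\cB_t$ and $\tB_t$ be the parts with $A_1=t$ of
\[
C\otimes M,\qquad \scV_1^{-1}(C\otimes M),\qquad \scU_1^{-1}(C\otimes M).
\]
These are finitely generated free $R$-complexes. Put
\[
\sigma(t)=\frac{(2t-1-n)^2}{4n}+\frac{2-3\sgn(n)}{4},\qquad\text{so that}\qquad
\sigma(t+n)-\sigma(t)=2t-1.
\]
We raise the bigrading of $\cA_t$ by $(\sigma(t),\sigma(-t))$, and those of $\cB_t$
and $\tB_t$ by $(\sigma(t)-1,\sigma(-t)-1)$. The localization maps
$v\colon\cA_t\to\cB_t$ and $\tv\colon\cA_t\to\tB_t$ then have degree $(-1,-1)$. They
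become isomorphisms when we set $\scU_2=\scV_2=1$. As $x$ runs over a homogeneous
basis of $C$, the elements $x\otimes m_{t-A(x)}$ form a basis of $\cA_t$, and after
the shift
\begin{equation}\label{eq:two-values}
A(x\otimes m_{t-A(x)})=\pm\tfrac12-\tfrac tn.
\end{equation}
It is convenient to collect the three complexes into
\[
Z_t=\Cone\big(\nu\colon\cA_t\to\cB_t\oplus\tB_t\big),\qquad \nu=(v,\tv).
\]
The same definitions with $\cH$ in place of $M$ give the \emph{expanded} complexes
$\cA_t^L$, $\cB_t^L$, $\tB_t^L$ and $Z_t^L$. The quotient $\cH\to M$ induces a map
$\Pi\colon Z^L_t\to Z_t$, which respects the three pieces.

Call a linear map between such cones \emph{triangular} if it sends $\cB$ into $\cB$
and $\tB$ into $\tB$. Call a skew map triangular if it sends $\cB$ into $\tB$ and
$\tB$ into $\cB$. A triangular map $f$ has three components: $f_A$ on $\cA$, $f_E$
on $\cB\oplus\tB$, and a diagonal component $f_d$ from $\cA$ to $\cB\oplus\tB$.

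\begin{lem}\label{lem:section}
There is a triangular chain map $I\colon Z_t\to Z_t^L$ with $\Pi I=\id$. The map
$\Pi$ is a homotopy equivalence over $R$ on each of the three pieces.
\end{lem}
\begin{proof}
A contraction of $\ker(\cH\to M)$ induces a contraction $h$ of $\ker\Pi$ which
respects the three pieces. Choose a graded $R$-linear section $s$ of $\Pi$ on each
piece. Then $[\d,s]$ takes values in $\ker\Pi$, and $I=s+h[\d,s]$ is a triangular
chain map with $\Pi I=\id$. Moreover $\id+I\Pi=[\d,h(\id+I\Pi)]$, and this homotopy
is triangular.
\end{proof}

Let $e_t$ be a formal generator of bigrading $(\sigma(t)-1,\sigma(n-t)-1)$. Then
\begin{equation}\label{eq:e}
A(e_t)=\tfrac12-\tfrac tn,\qquad \gr(e_{t+n})-\gr(e_t)=(2t-1,2t+1),
\end{equation}
and exchanging the two gradings of $e_t$ gives those of $e_{n-t}$. Thus $A(e_t)$
modulo $1$ determines $t$ modulo $n$, which in turn determines $\gr_w(e_t)$ modulo
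$2$.

\begin{lem}\label{lem:B}
There are homotopy equivalences $\cB_t\simeq Re_t$ and $\tB_t\simeq Re_{t+n}$.
Furthermore:
\begin{enumerate}
\item Any two homotopy equivalences from one of these complexes to another are
homotopic, and the same holds for skew homotopy equivalences.
\item Any chain map of degree $(1,1)$ between finite sums of these complexes is
null-homotopic.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:S3}, the complexes $\cB_t$ and $\tB_t$ are equivalent to the free
modules on $\scV_1^{\,t-1/2}\ve b$ and $\scU_1^{-t-1/2}\ve c$. Before shifting,
these elements have bigradings $(0,-2t-1)$ and $(2t-1,0)$. This gives the first
claim. Part (1) holds because $1$ is the only unit of $R$. For (2), a nonzero map
$Re_t\to Re_{t'}$ of degree $(1,1)$ preserves $A$, so $t\equiv t'$ modulo $n$. But
then it changes $\gr_w$ by an even integer, which is absurd.
\end{proof}

Choose homotopy equivalences $\frF\colon\tB_t\to\cB_{t+n}$, called \emph{flip maps}.
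Fix an integer $N\geq|n|$ which also bounds $|A(x)|$ on a basis of $C$, and set
\[
\bA=\bigoplus_{|t|<N}\cA_t,\qquad \bB=\bigoplus_{n-N<t<N}\cB_t,\qquad
\bX=\Cone(D\colon\bA\to\bB),\qquad D=v+\frF\tv.
\]
Components of maps whose targets are out of range are omitted. The index set of
$\bB$ is invariant under $t\mapsto n-t$.

\subsection{The non-involutive formula}

Let $W$ be the 2-handle cobordism of the surgery, reversed so that it runs from
$S^3_n(K)$ to $S^3$. Let $S\subset W$ be the union of the annulus $[0,1]\times\mu$
and the core disk of the handle, which is bounded by $K$. Divide the annulus into
halves by two arcs $[0,1]\times\{\mathrm{pt}\}$, and the disk by a diameter. This
gives a decorated cobordism $(W,\cF)$ from $(S^3_n(K),\mu)$ to $(S^3,L)$.

Capping the disk with a Seifert surface gives a generator $\xi$ of $H_2(W)$. Label
the $\Spin^c$ structures on $W$ by $t\in\Z+\frac12$, so that
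\begin{equation}\label{eq:spinc}
\langle c_1(\frs_t),\xi\rangle-[S]\cdot\xi=2t,
\end{equation}
and put $F_t=F_{W,\cF,\frs_t}$. By the grading formulas for cobordism maps
\cite{OSTriangles,ZemGradings}, the map $F_t$ takes values in $\cA_t^L$, and our
shifts are those for which it preserves the bigrading.

\begin{thm}[Zemke \cite{ZemGeneral}]\label{thm:surgery}
After completing coefficients, there is a homotopy equivalence of bigraded
$R$-complexes
\[
\cCFK(S^3_n(K),\mu)\longrightarrow
\Cone\Big(v+\frF^L\tv\colon\prod_t\cA_t^L\to\prod_t\cB_t^L\Big)
\]
whose component in $\cA_t^L$ is homotopic to $F_t$. Here each
$\frF^L\colon\tB^L_t\to\cB^L_{t+n}$ is a homotopy equivalence.
\end{thm}

This is the sublink surgery formula for the component $K$ of $L$. See Theorem~1.1
and Sections 1.2 and 1.4 of \cite{ZemGeneral}, and Section~10 there for the
gradings. The clause about $F_t$ is read off from the construction, as follows.

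One starts with a diagram $(\Sigma,\ve\alpha,\ve\beta_0)$ for $L$ in which $w_1$ and
$z_1$ lie on either side of a meridional curve. Replacing that curve by the
$n$-framed longitude gives $\ve\beta_\lambda$. The equivalence is obtained by
applying $\CF^-(\ve\alpha,-)$ to a morphism
$\ve\beta_\lambda\to\Cone(\ve\beta_0\to\ve\beta_1)$ of Lagrangians with local
systems. The meridian and longitude meet once, and the first component of this
morphism is the canonical generator $\Theta$ for the pair
$(\ve\beta_\lambda,\ve\beta_0)$. So the component in $\prod\cA_t^L$ counts triangles
with a vertex at $\Theta$, weighted by their multiplicities at the four basepoints.
The diagram $(\Sigma,\ve\alpha,\ve\beta_\lambda)$ represents the split union of
$\mu$ and an unknot $O$, and this count is the definition of the 2-handle map from
$(S^3_n(K),O\cup\mu)$ to $(S^3,L)$ \cite{ZemTQFT}.

The domain of this equivalence is the part of $\cCFL(S^3_n(K),O\cup\mu)$ with
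$A_1=0$. That part is the cone of $U+\scU_2\scV_2$ on $\cCFK(S^3_n(K),\mu)[U]$, where
$U=\scU_1\scV_1$; compare \cite[Proposition 6.5]{OSLinks}. The birth map of $O$
includes $\cCFK(S^3_n(K),\mu)$ into the codomain of this cone, and so is a homotopy
equivalence over $R$. We precompose with it. The birth followed by the 2-handle is
$(W,\cF)$, which gives the clause about $F_t$.

\begin{cor}\label{cor:Gamma}
There is a homotopy equivalence $\Gamma\colon\cCFK(S^3_n(K),\mu)\to\bX$ with
$p\Gamma\simeq\Pi F$, where $F=\sum_{|t|<N}F_t$.
\end{cor}
\begin{proof}
On $\cA_t^L$, the map $v$ is an isomorphism for $t>N$, and $\tv$ is an isomorphism
for $t<-N$. The usual horizontal truncation \cite{OSInteger,MO} therefore reduces
the cone of Theorem~\ref{thm:surgery} to the index sets of $\bA$ and $\bB$. The
truncation is a quotient complex if $n>0$ and a subcomplex if $n<0$, and in both
cases it is compatible with the projections to $\cA_t^L$ for $|t|<N$. Homogeneous
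elements of the truncation have polynomial coefficients, so we may drop the
completions. Finally $\Pi\frF^L\simeq\frF\Pi$ by Lemmas~\ref{lem:section}
and~\ref{lem:B}(1), so (C1) applies to $\Pi$.
\end{proof}

\section{Rigidity of involutions on the mapping cone}\label{sec:rigid}

Write $\bA=\bA_+\oplus\bA_-$ according to the sign of $t$, and let
$p_\pm\colon\bX\to\bA_\pm$ be the components of $p$.

\begin{define}
A \emph{reflection} of $\bA$ is a sum $\rho$ of skew homotopy equivalences
$\cA_t\to\cA_{-t}$ such that $\tv\rho\simeq\rho_1v$ and $v\rho\simeq\rho_2\tv$ for
some skew homotopy equivalences $\rho_1\colon\cB_t\to\tB_{-t}$ and
$\rho_2\colon\tB_t\to\cB_{-t}$. A skew chain map $\iota\colon\bX\to\bX$ is
\emph{admissible} if $\iota^2\simeq\id$ and $p\iota\simeq\rho p$ for some reflection
$\rho$.
\end{define}

The goal of this section is the following uniqueness theorem.

\begin{thm}\label{thm:rigid}
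If $\iota$ and $\iota'$ are admissible, then $(\bX,\iota)\simeq(\bX,\iota')$.
\end{thm}

Throughout the section we use Lemma~\ref{lem:B} and (C1) to replace $\bB$ by the free
module $\bB_0=\bigoplus_{n-N<t<N}Re_t$ with zero differential. This does not affect
$p$.

\subsection{Splitting the complexes $\cA_t$}

Because its generators occupy only two adjacent Alexander gradings, $\cA_t$ can be
simplified just like a complex over $\bF[U]$.

\begin{lem}\label{lem:split}
Each $\cA_t$ is a direct sum of complexes of two kinds: $Rx$ with $\d x=0$, and
$Rx\oplus Ry$ with $\d x=my$ for a monomial $m$.
\end{lem}
\begin{proof}
Suppose that $\d\neq0$. Among the nonzero entries of its matrix choose one of least
total degree, say the coefficient $m=\scU_2^a\scV_2^b$ of $y$ in $\d x$. Let
$\scU_2^{a'}\scV_2^{b'}$ be another entry in the same row or column. Minimality and
\eqref{eq:two-values} give
\[
(a'-a)+(b'-b)\geq0\qquad\text{and}\qquad|(a'-a)-(b'-b)|\leq1.
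\]
Hence $a'\geq a$ and $b'\geq b$. So $m$ divides every entry in its row and column.

Replace $y$ by $m^{-1}\d x$, which is a cycle. Then add a multiple of $x$ to each
other basis element $z$, so that $\d z$ has no $y$ term. Since $\d^2z=0$, it has no
$x$ term either. These changes are homogeneous, and they split off $Rx\oplus Ry$.
Now use induction on the rank.
\end{proof}

A chain map from such a summand to $\bB_0$, of any degree, kills $my$ and hence
kills $y$. It is therefore determined by its value on $x$. This has two
consequences.

\begin{cor}\label{cor:PhiPsi}
On $\bX$ we have $\Phi\Psi\simeq0$.
\end{cor}
\begin{proof}
In the basis above, the differential of $\bX$ sends the elements $x$ into the span of
the elements $y$ and $e_t$, and it vanishes on that span. The same is true of $\Phi$
and $\Psi$.
\end{proof}

\begin{cor}\label{cor:parity}
There are splittings of complexes $\bA_\pm=T_\pm\oplus P_\pm$ such that $D$ vanishes
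on $T_\pm$, and every grading-preserving chain map $\bA_\pm\to\bB_0$ vanishes on
$P_\pm$.
\end{cor}
\begin{proof}
Put a summand of $\cA_t$ in $T_\pm$ if $\gr_w(x)-\gr_w(e_t)$ is even, and in $P_\pm$
otherwise. By \eqref{eq:two-values} and \eqref{eq:e}, a map which preserves $A$ sends
$x$ into the span of the $e_{t'}$ with $t'\equiv t$ modulo $n$. On that span, $\gr_w$
is congruent to $\gr_w(e_t)$ modulo $2$. Both claims follow, since $D$ has odd
degree.
\end{proof}

\subsection{Automorphisms covering the identity}

In the ring of homotopy classes of chain maps $\bX\to\bX$, consider the subgroups
\[
\cN_\pm=\{\,j\gamma p_\pm\ :\ \gamma\colon\bA_\pm\to\bB_0\text{ a chain map}\,\}.
\]
Since $pj=0$, the product of any two elements of $\cN_++\cN_-$ is zero.

\begin{lem}\label{lem:N}
We have $\cN_+\cap\cN_-=0$. If $u\colon\bX\to\bX$ is a homotopy equivalence with
$pu\simeq p$, then $\id+u\in\cN_+\oplus\cN_-$.
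\end{lem}
\begin{proof}
By Corollary~\ref{cor:parity}, the complexes $T_+$ and $T_-$ are direct summands of
$\bX$. Let $\pi_\pm$ be the projections onto them. The same corollary shows that
$a=a\pi_\pm$ for $a\in\cN_\pm$. An element of $\cN_+\cap\cN_-$ therefore satisfies
$a=a\pi_+\pi_-=0$.

By (C2), we have $\id+u\simeq jg$ for a chain map $g\colon\bX\to\bB_0$. It suffices to
show that $g(e_t)=0$ for all $t$, for then $g$ factors through $p$. The coefficients
of $g(e_t)$ are monomials or zero, so we may check this after setting
$\scU_2=\scV_2=1$. Each $\cA_t$ then has homology $\bF$, and $D$ sends its generator
to $e_t+e_{t+n}$, where terms out of range are omitted.

If $n>0$, then in each residue class modulo $n$ the lowest $e_t$ is by itself the
image of such a generator. So every $e_t$ is a boundary, and $g$ kills it.

If $n<0$, no terms are omitted. The summand of $\bX$ belonging to a residue class
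has homology $\bF$, generated by any one of its $e_t$. So it is enough to treat one
$t$ in each class. By \eqref{eq:e}, passing from $e_t$ to $e_{t+n}$ changes
$\gr_w+\gr_z$ by $4t\neq0$. As $t$ decreases through the class, this sum strictly
increases and then strictly decreases. Take the unique $t$ where it is largest. The
bigrading forces $g(e_t)=\lambda e_t$ with $\lambda\in\bF$. Thus $u$ multiplies the
nonzero homology class of $e_t$ by $1+\lambda$. As $u$ is an equivalence,
$\lambda=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigid}}

We first arrange that $p\iota\simeq p\iota'$. Let $\rho$ and $\rho'$ be reflections
for $\iota$ and $\iota'$. Define $f\colon\bA\to\bA$ to be the identity on $\bA_+$ and
$\rho'\rho^{-1}$ on $\bA_-$, where $\rho^{-1}$ is a homotopy inverse. By
Lemma~\ref{lem:B}(1), we have $vf\simeq v$ and $\tv f\simeq\tv$. So $Df\simeq D$, and
(C1) gives a homotopy automorphism $\phi$ of $\bX$ with $p\phi=fp$. After replacing
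$\iota$ by $\phi\iota\phi^{-1}$, we have
\[
p_-\iota\simeq\rho'p_+\simeq p_-\iota'.
\]
Both maps square to the identity, so it follows that
\[
\rho'p_+\iota\simeq p_-\simeq\rho'p_+\iota'.
\]
Hence $p_+\iota\simeq p_+\iota'$ as well, and $p\iota\simeq p\iota'\simeq\rho'p$.

For the rest of the proof we work with homotopy classes. Since $p\iota j=\rho'pj=0$,
fact (C2) gives $\iota j=j\theta$ for a skew chain map $\theta$. Therefore
\[
\iota\,(j\gamma p_\pm)\,\iota=j\,(\theta\gamma\rho')\,p_\mp,
\]
and so conjugation by $\iota$ exchanges $\cN_+$ and $\cN_-$.

Since $p\iota'\iota=p\iota^2=p$, Lemma~\ref{lem:N} gives $\iota'=(\id+a)\iota$, where
$a=a_++a_-$ and $a_\pm\in\cN_\pm$. The maps $\iota$, $\iota'$ and $\id+a$ all square
to the identity, so $\iota a\iota=a$. Because $\cN_+\cap\cN_-=0$, this says that
$\iota a_+\iota=a_-$. Consequently
\[
(\id+a_+)\,\iota\,(\id+a_+)=(\id+a_+)(\id+a_-)\,\iota=(\id+a)\,\iota=\iota'.
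\]
The map $\id+a_+$ is its own inverse, so it is the required equivalence. \qed

\begin{rem}
The last paragraph is the familiar proof that $H^1(\Z/2;\cN)=0$ for an induced module
$\cN$, applied to $\cN=\cN_+\oplus\cN_-$.
\end{rem}

\section{The involution on the mapping cone}\label{sec:involution}

\subsection{The geometric involution}

We transport $\iota_L$ to $C\otimes\cH$. We will not need a formula for it.

\begin{lem}\label{lem:equivariant}
For each $t$ we have $\iota_LF_t\simeq F_{-t}\,\iota_\mu$.
\end{lem}
\begin{proof}
Rotate the annulus and the disk of $S$ through an angle $\pi$, and taper off the
rotation in a tubular neighborhood of $S$. The resulting diffeomorphism of $W$ takes
$\overline\cF$ to $\cF$. On the two ends it restricts to the half twists which define
$\iota_\mu$ and $\iota_L$. Diffeomorphism invariance and \eqref{eq:conj} now give
\[
\iota_L\circ F_{W,\cF,\frs}\simeq F_{W,\cF,\overline\frs+\PD[S]}\circ\iota_\mu.
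\]
By \eqref{eq:spinc}, we have $\overline\frs_t+\PD[S]=\frs_{-t}$.
\end{proof}

\begin{prop}\label{prop:geometric}
The map $\Gamma\iota_\mu\Gamma^{-1}$ is admissible.
\end{prop}
\begin{proof}
Its square is homotopic to the identity by \eqref{eq:sarkar} and
Corollary~\ref{cor:PhiPsi}. The equivalence $\iota_L$ is skew in all four variables
and negates $A_1$. It therefore induces skew equivalences $\cA^L_t\to\cA^L_{-t}$,
$\cB^L_t\to\tB^L_{-t}$ and $\tB^L_t\to\cB^L_{-t}$, which exchange $v$ and $\tv$. By
Lemma~\ref{lem:section}, the map $\rho=\Pi\iota_LI_A$ is a reflection, and
$\rho\Pi\simeq\Pi\iota_L$. Corollary~\ref{cor:Gamma} and Lemma~\ref{lem:equivariant}
give
\[
p\Gamma\iota_\mu\simeq\Pi F\iota_\mu\simeq\Pi\iota_LF\simeq\rho\,p\Gamma.\qedhere
\]
\end{proof}

\subsection{The algebraic involution}

In this subsection, $\iota_K$ may be any skew chain map on $C$ satisfying
\eqref{eq:sarkar}. Write $\Phi$ and $\Psi$ for the derivatives of the differential of
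$C$. Write $\Phi'$ and $\Psi'$ for those of the differential of $\cH$ with respect to
$\scU_1$ and $\scV_1$. Thus $\Phi'\ve d=\ve b$ and $\Psi'\ve a=\ve c$, and these maps
kill the other generators. We regard all four as chain maps on $C\otimes\cH$. Choose
any $I$ as in Lemma~\ref{lem:section}, and define triangular skew chain maps
$Z_t\to Z_{-t}$ by
\[
J_0=\iota_K\otimes\iota_M,\qquad J=(\id+\Pi\,\Omega\,I)\,J_0,\qquad
\text{where }\Omega=\Phi\Psi'.
\]

\begin{lem}\label{lem:J}
There are triangular homotopies $J\simeq J_0$ and $J^2\simeq J_0^2\simeq\id$.
\end{lem}
\begin{proof}
Let $\delta_U$ and $\delta_V$ be the operators on $C\otimes\cH$ which differentiate
coefficients with respect to $\scU_1$ and $\scV_1$. They are $R$-linear, and they
extend to both localizations. As in \cite[Section 2]{ZemSums}, the Leibniz rule gives
$[\d,\delta_U]=\Phi+\Phi'$ and $[\d,\delta_V]=\Psi+\Psi'$. Since $\Phi'\Psi'=0$, we
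obtain triangular null-homotopies on $Z_t^L$:
\[
\Omega=[\d,\delta_U\Psi'],\qquad \Phi\Psi=[\d,\delta_U\Psi'+\Phi\delta_V].
\]
The first shows that $J\simeq J_0$. The second shows that
\[
J_0^2=\iota_K^2\otimes\id_M\simeq\id+\Phi\Psi\otimes\id_M
=\id+\Pi\,\Phi\Psi\,I\simeq\id.\qedhere
\]
\end{proof}

Put $\bE=\bigoplus_{|t|<N}(\cB_t\oplus\tB_t)$. Let $\kappa\colon\bE\to\bB$ be the
identity on $\cB_t$ and $\frF$ on $\tB_t$, so that $D=\kappa\nu$. Let
$\theta\colon\bB\to\bB$ be the sum of the skew equivalences
$\frF J_E\colon\cB_t\to\cB_{n-t}$. By Lemma~\ref{lem:B}(1), the two maps $J_E$ and
$\frF J_E\frF$ from $\tB_t$ to $\cB_{-t}$ are homotopic. Choose homotopies between
them, and extend by zero on each $\cB_t$. This gives a skew map $H\colon\bE\to\bB$
with
\begin{equation}\label{eq:H}
[\d,H]=\kappa J_E+\theta\kappa.
\end{equation}
Since $J$ is a chain map, we also have
\begin{equation}\label{eq:Jd}
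[\d,J_d]=\nu J_A+J_E\nu.
\end{equation}

\begin{define}\label{def:XI}
The pair $\XI_n^\mu(K)$ consists of $\bX=\bA\oplus\bB$ and the skew map
\[
\iota_{\bX}=\begin{pmatrix}J_A&0\\ \kappa J_d+H\nu&\theta\end{pmatrix},
\]
which is a chain map by \eqref{eq:H} and \eqref{eq:Jd}.
\end{define}

\begin{rem}
This is the pair defined in \cite[Section 5.3]{Dual}, where the index is
$s=t-\frac12$. Indeed, the projection to the small model in \cite[Section 4.3]{Dual}
kills $\ve a$ and $\ve d$, and rewrites multiples of $\ve b$ and $\ve c$ using
\eqref{eq:M}. It is therefore our $\Pi$. Hence the small complexes agree, and the
maps $v^\mu$, $\tv^\mu$, $\iota_K^\mu$ there are our $v$, $\tv$, $J_0$. The inclusions
$I_{\cA}$, $I_{\cB}$, $I_{\tB}$ of \cite{Dual}, together with the diagonal component
$(H_{\cB}vI_{\cA},H_{\tB}\tv I_{\cA})$, form one choice of $I$. For this choice, the
components of $\Pi\Omega I$ are the maps called $\Omega^\mu$, $H_\Omega$ and
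$\widetilde H_\Omega$. With $H=H^{\{*\}}$, the lower left entry of $\iota_{\bX}$ then
reads
\[
H_\Omega\iota_K^\mu+\frF\widetilde H_\Omega\iota_K^\mu+H^{\{*\}}\tv^\mu.
\]
Finally, \cite{Dual} writes the cone as a product over all indices. Ours is its
symmetric truncation, as in Corollary~\ref{cor:Gamma}. The involution passes to the
truncation because its lower left entry sends $\cA_t$ into $\cB_{-t}\oplus\cB_{n-t}$.
\end{rem}

\begin{prop}\label{prop:algebraic}
The map $\iota_{\bX}$ is admissible.
\end{prop}
\begin{proof}
The restriction of $J_0$ to $\bA$ is a reflection, and
$p\iota_{\bX}=J_Ap\simeq J_0p$. It remains to compute the square. By
Lemma~\ref{lem:J}, we have $J^2+\id=[\d,k]$ with $k$ triangular. In components,
\[
J_A^2+\id=[\d,k_A],\qquad J_E^2+\id=[\d,k_E],\qquad
J_dJ_A+J_EJ_d=[\d,k_d]+\nu k_A+k_E\nu.
\]
By Lemma~\ref{lem:B}(1), we have $\theta^2+\id=[\d,l]$ for some $l$. It follows from
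\eqref{eq:H} that
\[
HJ_E+\theta H+\kappa k_E+l\kappa\colon\bE\to\bB
\]
is a chain map of degree $(1,1)$. By Lemma~\ref{lem:B}(2), it equals $[\d,G]$ for some
$G$. We claim that
\[
\iota_{\bX}^2+\id=\left[\d_{\bX},
\begin{pmatrix}k_A&0\\ \kappa k_d+HJ_d+G\nu&l\end{pmatrix}\right].
\]
Only the lower left entry needs checking. On the right side it is
\[
\kappa\nu k_A+l\kappa\nu+\kappa[\d,k_d]+[\d,H]J_d+H[\d,J_d]+[\d,G]\nu.
\]
Substitute the formulas for the four commutators and cancel pairs of equal terms.
What is left is $(\kappa J_d+H\nu)J_A+\theta(\kappa J_d+H\nu)$, which is the lower
left entry of $\iota_{\bX}^2$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:geometric} and~\ref{prop:algebraic}, together with
Theorem~\ref{thm:rigid}, give
\[
\XI_n^\mu(K)=(\bX,\iota_{\bX})\simeq(\bX,\Gamma\iota_\mu\Gamma^{-1})
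\simeq\big(\cCFK(S^3_n(K),\mu),\iota_\mu\big).
\]
This holds for every representative $(C,\iota_K)$, and for every choice of basis and
of $N$, $I$, $\frF$ and $H$. The homotopy type of $\XI_n^\mu(K)$ is therefore
independent of these choices. The construction takes only $(C,\iota_K)$ and $n$ as
input. The maps $I$, $\frF$ and $H$ have finitely generated domains, and their targets
are finite-dimensional in each bigrading. So they can be found by finite-dimensional
linear algebra over $\bF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
As in Section~\ref{sec:rigid}, replace $\bB$ by $\bB_0$. Let $D_+\colon\bA_+\to\bB_0$
be the restriction of $D$. Give $\bB_0$ the skew involution
$\overline{e_t}=e_{n-t}$. Let $\overline{\bA}_+$ be a copy of $\bA_+$ with the two
variables and the two gradings exchanged. Define
\[
\bX'=\Cone\big(\bA_+\oplus\overline{\bA}_+\to\bB_0\big),\qquad
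x\mapsto D_+x,\quad \overline x\mapsto\overline{D_+x}.
\]
The bar is a skew chain map on $\bX'$ whose square is the identity. This pair is
constructed from $C$ and $n$ alone.

The rule $\overline x\mapsto J_0x$ is a linear homotopy equivalence
$\overline{\bA}_+\to\bA_-$. Since $J_0$ exchanges $v$ and $\tv$, Lemma~\ref{lem:B}(1)
shows that $x\mapsto DJ_0x$ is homotopic to $x\mapsto\overline{D_+x}$. So (C1) gives a
homotopy equivalence $\bX'\to\bX$ covering $\id\oplus J_0$. Because $J_0^2\simeq\id$,
it carries the bar to an admissible map with reflection $J_0$. By
Theorem~\ref{thm:rigid} and Proposition~\ref{prop:geometric}, the complex $\bX'$ with
the bar is homotopy equivalent to $(\cCFK(S^3_n(K),\mu),\iota_\mu)$.
\end{proof}

\section{An example}\label{sec:example}

Let $K$ be the figure-eight knot, and take $n=N=1$. The complex $C$ is the sum of a
cycle $x_0$ and a square
\[
\d x_1=\scU_1x_2+\scV_1x_3,\qquad \d x_2=\scV_1x_4,\qquad \d x_3=\scU_1x_4.
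\]
Here $A(x_2)=1$ and $A(x_3)=-1$, and the other generators have $A=0$. Write $y_i$ for
the basis element $x_i\otimes m_{1/2-A(x_i)}$ of $\bA_+=\cA_{1/2}$. The relations
\eqref{eq:M} give
\[
\d y_1=\scV_2y_2+y_3,\qquad \d y_2=\scU_2y_4,\qquad \d y_3=\scU_2\scV_2y_4.
\]
We have $\bB_0=Re_{1/2}$. We may take $D_+y_0=e_{1/2}$, and $D_+y_i=0$ for $i>0$.

In the double $\bX'$, the elements $y_0+\overline y_0$, $y_2$, $y_4$, $\overline y_2$
and $\overline y_4$ span an invariant subcomplex with contractible quotient. Hence
\[
\cCFK(S^3_1(4_1),\mu)\simeq R\ \oplus\ \big(R\xrightarrow{\scU_2}R\big)\ \oplus\
\big(R\xrightarrow{\scV_2}R\big),
\]
and $\iota_\mu$ fixes the generator of the first summand and exchanges the other two
summands. After a change of basis, this is the answer obtained in
\cite[Section 7]{Dual}. The computation here did not use $\iota_K$.

\end{document}
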